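\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\title{\Large A short solution of a problem of Erd\H{o}s and Nathanson on minimal asymptotic bases of order $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $h\geq2$ and $0<\alpha\leq1/h$. We construct an explicit
minimal asymptotic basis of order $h$ whose asymptotic density is $\alpha$.
This gives a short, self-contained proof of a theorem of Chen and Yang, which
answered a 1988 question of Erd\H{o}s and Nathanson.

\section{Introduction}

Write $\Nzero=\{0,1,2,\ldots\}$, and let $[a,b]$ stand for the set of integers
$n$ with $a\leq n\leq b$. For $A,B\subseteq\Nzero$, put
\[
 A(x)=|A\cap[1,x]|,\qquad A+B=\{a+b:a\in A,\ b\in B\},
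\]
and let $hA$ be the set of sums of $h$ elements of $A$, repetitions being
allowed. The set $A$ is an \emph{asymptotic basis of order $h$} if
$\Nzero\setminus hA$ is finite. Such a basis is \emph{minimal} if it loses this
property when any one of its elements is removed. The lower limit of $A(x)/x$ as
$x\to\infty$ is the \emph{lower asymptotic density} $d_L(A)$, and the limit,
when there is one, is the \emph{asymptotic density} $d(A)$.

In 1988, Erd\H{o}s and Nathanson~\cite{EN} showed that $1/h$ and all $\alpha$
with $0<\alpha<1/(2h-2)$ occur as densities of minimal asymptotic bases of order
$h$. In 1989, Nathanson and S\'ark\"ozy~\cite{NS} showed that $d_L(A)$ never
exceeds $1/h$ for such a basis $A$. The intermediate values were left open
in~\cite{EN}.

\medskip
\noindent{\bf Erd\H{o}s--Nathanson's Problem.}
For $h\geq3$, is every $\alpha$ with $0<\alpha<1/h$ the asymptotic density of
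some minimal asymptotic basis of order $h$?
\medskip

In 2026, Chen and Yang~\cite{CY} proved that the answer is yes. They obtain
minimality from a general criterion of Erd\H{o}s and Nathanson
\cite[Theorem~1]{EN}. One of its four hypotheses is that the number of pairwise
disjoint representations of $n$ of a certain form tends to infinity, and they
arrange this by means of Weyl's equidistribution theorem. For finer results at
the density $1/h$, see Chen, Ding and Zhang~\cite{CDZ}.

We give a direct construction which needs neither the criterion nor
equidistribution, and quotes no other result. It also covers $h=2$ and
$\alpha=1/h$.

\begin{theorem}\label{thm1}
For every integer $h\geq2$ and every real $\alpha$ with $0<\alpha\leq1/h$, some
minimal asymptotic basis $A$ of order $h$ has $d(A)=\alpha$. Moreover, $A$ can
be chosen so that
\[
 hA=\Nzero\qquad\text{and}\qquad A(x)=\alpha x+O\bigl((\log x)^h\bigr).
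\]
\end{theorem}

The plan of combining a dense set with a lacunary one, and then deleting a few
elements to destroy unwanted representations, is due to Erd\H{o}s and
Nathanson~\cite{EN}. The use of the residues $0$, $1$ and $h-1$ modulo $h$, and
the two shapes of representation in \eqref{eq1} below, are as in~\cite{CY}. The
simplification comes from two changes. We let the lacunary set begin with an
interval, so that an integer is represented as soon as the dense set has an
element just below it. We also add to the dense set the neighbours of the
deleted elements, which keeps its gaps short. There is then no need to produce
many representations of any integer.

\section{Proof of Theorem~\ref{thm1}}

Put $\rho=h\alpha\leq1$ and
\[
 m=\lfloor1/\rho\rfloor+1,\qquad L=(h-1)m,\qquad g=L+2,
\]
so that $m\geq2$ and $g\geq2h$. Define
\[
 b_t=t\quad(0\leq t\leq m),\qquad b_t=gb_{t-1}\quad(t>m),
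\]
and let $B=\{b_0,b_1,\ldots\}$ and $S=(h-1)B$.

\begin{lemma}\label{lem1}
Let $t>m$ and $0\leq u<t$.
\begin{enumerate}
\item[(i)] The set $S$ contains $[0,L]$, but no other block of $L+1$ consecutive
integers.
\item[(ii)] If a sum of $h-1$ elements of $B$ is less than $hb_t$, then its
terms are at most $b_t$. Hence either they all equal $b_t$, or the sum is at
most $(h-2)b_t+b_{t-1}$.
\item[(iii)] If a sum of $h-1$ elements of $B$ equals $(h-2)b_t+b_u$, then one
of its terms is $b_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $[0,m]\subseteq B$, we have $[0,L]\subseteq S$. The other elements of
$B$ are multiples of $g$. So the remainder modulo $g$ of a sum of $h-1$ elements
of $B$ is the sum of those terms that lie in $[0,m]$. It is at most $L$, with
equality only if every term is $m$. A block of $L+1$ consecutive integers in $S$
thus avoids the remainder $L+1=g-1$, and so has the remainders $0,1,\ldots,L$ in
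this order. Its last element must therefore be $(h-1)m=L$.

(ii) This holds because $b_{t+1}>hb_t$.

(iii) By (ii), no term exceeds $b_t$. If two terms were less than $b_t$, the sum
would be at most $(h-3)b_t+2b_{t-1}<(h-2)b_t$. Hence $h-2$ terms equal $b_t$,
and the remaining one is $b_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{The construction.} We start from the set
\[
 D=[0,L+1]\cup\{\lfloor j/\rho\rfloor:j\in\Nzero\}.
\]
It satisfies $D(x)=\rho x+O(1)$, and its consecutive elements differ by at most
$m\leq L$.

For $t>m$, let $r_t$ and $u_t$ be the exponents of $2$ and $3$ in the prime
factorization of $t$. Then $r_t,u_t<t$, and $(r_t,u_t)$ takes every value in
$\Nzero\times\Nzero$ infinitely often. Define $w_t$ and $p_t$ by
\begin{equation}\label{eq1}
 w_t=(h-1)b_t+r_t=(h-2)b_t+b_{u_t}+p_t,
\end{equation}
and put
\[
 Z_t=\{w_t-s:s\in S,\ s<(h-1)b_t\},\qquad Z=\bigcup_{t>m}Z_t.
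\]
Note that $Z_t$ contains $w_t$, $w_t-1$ and $p_t$. By Lemma~\ref{lem1}(ii) and
$r_t<t\leq b_t$,
\begin{equation}\label{eq2}
 hb_{t-1}<b_t-b_{t-1}\leq z\leq w_t<hb_t\qquad(z\in Z_t).
\end{equation}
Thus elements of different sets $Z_t$ are neither equal nor adjacent, and all of
them exceed $hm>L+1$. Define $C\subseteq\Nzero$ by the following two rules.
\begin{enumerate}
\item[(a)] If $n\notin Z$, then $n\in C$ if and only if $n\in D$, $n-1\in Z$ or
$n+1\in Z$.
\item[(b)] If $n\in Z_t$, then $n\in C$ if and only if $n=p_t$ and
$r_t\notin C$.
\end{enumerate}
This is a valid recursion on $n$, since $r_t\leq b_{t-1}<p_t$. By (a), we have
$[0,L+1]\subseteq C$. Our set is
\[
 A=\{hc:c\in C\}\cup\{hb+1:b\in B\}.
\]

\emph{The density.} For large $x$, let $T$ be the least index with $b_T>x$, so
that $T=O(\log x)$. The sets $C$ and $D$ differ only at elements of $Z$ and
their neighbours, and by \eqref{eq2} only the $Z_t$ with $t\leq T$ affect
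$[0,x]$. Since $|Z_t|\leq(t+1)^{h-1}$ and $|B\cap[0,x]|=T$, we obtain
\begin{equation}\label{eq3}
 A(x)=D(x/h)+O(T^h)=\alpha x+O(T^h),
\end{equation}
which gives the stated estimate.

\medskip
\emph{The basis property.} We claim that
\begin{equation}\label{eq4}
 n\in C+[0,L]\qquad\text{for every }n\in\Nzero\setminus\{w_t:t>m\}.
\end{equation}
As $0\in C$, we may assume that $n>L$. Let $I=[n-L,n]$. If $I$ is disjoint from
$Z$, then it contains an element of $D$, which lies in $C$ by (a). If $I$ meets
both $Z$ and its complement, then it contains an integer outside $Z$ adjacent to
an element of $Z$, which again lies in $C$ by (a). Finally, if $I\subseteq Z$,
then $I$ lies in a single $Z_t$, so that $[w_t-n,w_t-n+L]\subseteq S$.
Lemma~\ref{lem1}(i) then gives $n=w_t$, which was excluded. This proves
\eqref{eq4}.

It remains to consider the $w_t$. By (b), one of $r_t$ and $p_t$ lies in $C$, so
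\eqref{eq1} gives $w_t\in C+S$. Also, \eqref{eq4} with $n=w_t-1$ gives
$w_t\in C+[0,L+1]$. Since $[0,L]\subseteq S$ and $[0,L+1]\subseteq C$, we
conclude that
\[
 C+S=\Nzero\qquad\text{and}\qquad C+C=\Nzero.
\]
Let $n\in\Nzero$. The first equality shows that $hn+h-1\in hA$. The second shows
that $hn\in2A$, and adding $h-2$ terms from $\{0,1\}\subseteq A$ gives
$hn+e\in hA$ for $0\leq e\leq h-2$. Hence $hA=\Nzero$.

\medskip
\emph{Minimality.} Take any representation of $N_t=hw_t+h-1$ as a sum of $h$
elements of $A$. Reduction modulo $h$ shows that exactly $h-1$ of the terms have
the form $hb+1$. Let $s$ be the sum of the corresponding elements $b\in B$, and
let $hc$ be the remaining term, so that $w_t=s+c$ with $c\in C$. By
Lemma~\ref{lem1}(ii), we have $s\leq(h-1)b_t$, and so $c=r_t$ or $c\in Z_t$.

If $r_t\in C$, then $C\cap Z_t$ is empty by (b). Hence $c=r_t$, and the
representation uses $hr_t$.

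If $r_t\notin C$, then $c=p_t$ by (b). Hence $s=(h-2)b_t+b_{u_t}$, and the
representation uses $hb_{u_t}+1$ by Lemma~\ref{lem1}(iii).

Now fix some $r\in\Nzero\setminus C$; one exists because each $Z_t$ has at least
two elements, at most one of which is in $C$. Let $a\in A$. If $a=hc$ with
$c\in C$, then $N_t\notin h(A\setminus\{a\})$ whenever $r_t=c$. If $a=hb_u+1$,
then $N_t\notin h(A\setminus\{a\})$ whenever $(r_t,u_t)=(r,u)$. In both cases
this happens for infinitely many $t$, and $N_t\to\infty$. Therefore $A$ is
minimal.
\end{proof}

\noindent{\bf Remark.} For $t>m$, we may take $b_t$ to be any positive multiple
of $gb_{t-1}$. The proof is unchanged, and the error in \eqref{eq3} is at most
$KT^h$ with $K$ depending only on $h$ and $\alpha$. Given a function
$\omega(x)\to\infty$, choose $b_t$ so large that $\omega(x)\geq K(t+1)^h$ for
all $x\geq b_t$. Since $x\geq b_{T-1}$, we get $|A(x)-\alpha x|\leq\omega(x)$
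for all large $x$. For $h\geq3$ and $\alpha=1/h$, this bound is due to Chen,
Ding and Zhang \cite[Theorem~2]{CDZ}.

\begin{thebibliography}{9}

\bibitem{CDZ} S.-Q. Chen, Y. Ding and Y. Zhang, On some properties of minimal
asymptotic bases of order $h$, arXiv:2612.10868 (2026).

\bibitem{CY} S.-Q. Chen and Q.-H. Yang, On a problem of Erd\H{o}s and Nathanson
related to minimal asymptotic bases of order $h$, arXiv:2609.08706 (2026).

\bibitem{EN} P. Erd\H{o}s and M. B. Nathanson, Minimal asymptotic bases with
prescribed densities, Illinois J. Math. 32 (1988), 562--574.

\bibitem{NS} M. B. Nathanson and A. S\'ark\"ozy, On the maximum density of
minimal asymptotic bases, Proc. Amer. Math. Soc. 105 (1989), 31--33.

\end{thebibliography}

\end{document}
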